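\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\p{\psi}
\def\om{\omega}
\def\MA{\mathrm{MA}}
\def\osc{\operatorname{osc}}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title[Algebraic approximation of H\"older continuous solutions]
{Algebraic approximation of H\"older continuous solutions to Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure on a polarized complex manifold of dimension $n$ whose Monge-Amp\`ere potential $\f$ is H\"older continuous, for instance a measure with density in $L^p$, $p>1$. We prove that Donaldson's $\mu$-balanced potential of degree $k$ is uniformly within $O((\log k)^{2n+5}/k)$ of $\f$. Up to the power of the logarithm, no algebraic potentials of degree $k$ can do better in general, even for bounded densities.
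\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective manifold of dimension $n$, and $L$ an ample line bundle with a smooth hermitian metric $|\cdot|$ whose Chern form $\om$ is K\"ahler. We write $dd^c=\frac{i}{2\pi}\partial\overline\partial$, $\om_u=\om+dd^cu$, $V=\int_X\om^n$ and $dV=\om^n/V$. For a probability measure $\mu$ we are interested in the equation
$$
\MA(\f):=V^{-1}\om_\f^n=\mu,\qquad \f\in PSH(X,\om)\cap\mathcal C^0(X).
$$

S.-T.Yau [Y] solved it when $\mu$ is smooth and positive, and S.Ko\l odziej [K~1] when $\mu=f\,dV$ with $f\in L^p$, $p>1$. In the latter case the solution is H\"older continuous. This was shown for the Dirichlet problem by V.Guedj, S.Ko\l odziej and A.Zeriahi [GKZ], and on compact manifolds in [K~2], [D+]. Y.Hu and B.Zhou [HZ] recently reached the sharp range of exponents $\alpha<2(p-1)/np$. Many singular measures also have H\"older continuous potentials (see [DN]).

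S.K.Donaldson [Do] proposed to compute $\f$ from a finite dimensional equation. Set $H_k=H^0(X,kL)$ and $N=\dim H_k$. Given a continuous function $u$ and a probability measure $\nu$, put
$$
B_{u,\nu}=\sum_{i=1}^N|s_i|^2e^{-ku},
$$
where $(s_i)$ is a basis of $H_k$ which is orthonormal in $L^2(e^{-ku}\nu)$. One says that $u$ is \emph{$\mu$-balanced} of degree $k$ if $B_{u,\mu}\equiv N$. In that case $u=\frac1k\log(\frac1N\sum|s_i|^2)$ is algebraic.

For smooth positive $\mu$, the balanced metrics converge to Yau's metric by the work of X.Wang [Wa] and J.Keller [Ke], which rests on the expansion of the Bergman kernel. R.Berman, S.Boucksom, V.Guedj and A.Zeriahi [BBGZ] treated all measures of finite energy. They proved that for large $k$ there is a balanced potential $\f_k$, unique up to a constant, and that $\om_{\f_k}\to\om_\f$ weakly. Their variational argument gives neither uniform convergence nor a rate. We normalize $\f_k$ by $\int(\f_k-\f)\,d\mu=0$, and show that H\"older continuity of $\f$ is enough for the best possible power of $k$.

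\begin{thmA}
Let $\mu=\MA(\f)$ with $\|\f\|_{\mathcal C^\alpha}\le M$, $\alpha>0$. Then for $k\ge k_0$,
$$
\sup_X|\f_k-\f|\le C\,\frac{(\log k)^{2n+5}}{k}
\qquad\text{and}\qquad \|\f_k\|_{\mathcal C^{\alpha'}}\le C,
$$
where $C,k_0,\alpha'>0$ depend only on $(X,L,\om)$, $\alpha$ and $M$. This applies in particular to every $\mu=f\,dV$ with $0\le f\in L^p$, $p>1$.
\end{thmA}

The power of $k$ does not depend on $n$, $p$ or $\alpha$. No lower bound on $\mu$ is needed, and its support may be disconnected or of Lebesgue measure zero. The same rate holds for K\"ahler-Einstein equations of negative curvature (Corollary 5.1).

The main step is a local Riemann-Roch formula for rough weights.

\begin{thmB}
Fix $C_0\ge1$. Let $u,\p,\p'$ be continuous $\om$-psh functions, bounded by $C_0\log k$, whose oscillation on balls of radius $k^{-C_0}$ is at most $C_0(\log k)/k$. Let $\nu$ be a probability measure for which $B_{u,\nu}$ is defined and at most $k^{C_0}$ on $X$. Set $\beta=N^{-1}B_{u,\nu}\,\nu$ and $U=\{\p>\p'\}$. Then for $k\ge k_0$,
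$$
\Big|\int_U(\p-\p')\,\big(\beta-\MA(u)\big)\Big|\le
C\,\frac{(\log k)^3}{k}\Big[\beta(U)+\int_U(\om_u+\om_{\p'})^n+k^{-C_0}\Big],
$$
where $C,k_0$ depend only on $(X,L,\om)$ and $C_0$.
\end{thmB}

The convergence of $\beta$ goes back to G.Tian [T] for smooth data and to [BBW] in general. Quantitative results in various settings appear in [LO], [DMN], [BD] and, on curves, [Wu]. For Theorem A it is essential that the error is of order $1/k$ and proportional to the mass of $U$, down to polynomially small masses.

We prove Theorem B by reading Bergman integrals as determinants of operators that are well defined up to small rank. Section 2 then turns this weak estimate into a uniform one, with only a logarithmic loss. The exponent $2n+5$ is surely not the best one. Example 5.2 shows that it cannot be taken smaller than $1$.

\section{Polynomial bounds}

Throughout, $\ell=\log k$ and $C$ denotes constants independent of $k$. The constants in a conclusion depend only on $(X,L,\om)$ and on the constants in the hypotheses, and $k$ is assumed to exceed such a constant. We freely use the Bedford-Taylor calculus, Skoda's uniform integrability theorem, and the comparison principle
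$$
\int_{\{\rho>\rho'\}}\om_\rho^n\le\int_{\{\rho>\rho'\}}\om_{\rho'}^n
$$
for bounded potentials in a K\"ahler class (see [GZ]). We write $\|f\|^2_\phi=\int|f|^2e^{-\phi}dV$, and $\nabla$ is the Chern connection.

Fix $p_0$ so large that $T_X\otimes p_0L$ is globally generated, $p_0\om+\mathrm{Ric}(\om)\ge0$, and $jL$ is very ample for $j\ge p_0$. By the theorems of Ohsawa-Takegoshi and H\"ormander we may also assume that for $j\ge p_0$, $x\in X$ and any bounded $(j-p_0)\om$-psh function $\phi$,
\begin{equation}\label{peak}
\text{there is } f\in H_j\text{ with }|f(x)|^2=e^{\phi(x)}\text{ and }\|f\|_\phi\le C.
\end{equation}
Set $m_0=2p_0+1$.

A continuous $j\om$-psh function $\phi$, $1\le j\le Ck$, is a \emph{tame weight of degree $j$} if $|\phi|\le Cj\ell$ and its oscillation on balls of radius $k^{-C}$ is at most $C\ell$. Cauchy's estimates on such balls give
\begin{equation}\label{cauchy}
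\big(|f|+|\nabla f|+|\nabla^2f|\big)e^{-\phi/2}\le k^C\|f\|_\phi,\qquad f\in H_j.
\end{equation}
An $\om$-psh function $\p$ is \emph{tame} if $k\p$ is a tame weight of degree $k$. This is the condition in Theorem B. It makes $j\p$ a tame weight for all $j\le Ck$.

A finite sum $K=\sum|f_i|^2$, $f_i\in H_j$, is a \emph{tame kernel} if $\log K$ is a tame weight and
$$
\sum_i|cf_i+\nabla_\xi f_i|^2\ge k^{-C}(|c|^2+|\xi|^2)K\qquad(c\in\C,\ \xi\in T_X).
$$
The form $\Theta(K)=j\om+dd^c\log K$ then satisfies $0<\Theta(K)\le k^C\om$. A product of two tame kernels is tame: apply the inequality to each factor in turn. If $K,K'$ are tame of the same degree, so is $K+\e K'$, uniformly in $\e\in[0,1]$.

For $\p$ tame and $m_0\le j\le Ck$, let $K_{j,\p}$ be the sum of squares of an orthonormal basis of $(H_j,\|\cdot\|_{j\p})$. It is a tame kernel, and
\begin{equation}\label{berg}
\log K_{j,\p}=j\p+O(\ell).
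\end{equation}
The upper bound is \eqref{cauchy}. For the lower bounds, take $f\in H_{j-p_0}$ from \eqref{peak} with $\phi=(j-2p_0)\p$, and multiply it by sections of $p_0L$. As $|\nabla f(x)|\le k^C|f(x)|$, every $1$-jet at $x$ of length $e^{j\p(x)/2}$ is obtained from a section of norm at most $k^C$.

A H\"older continuous $\om$-psh function $\f$ is tame for every $k$. Hence Demailly's approximations $\f^{(J)}=J^{-1}\log K_{J,\f}$ satisfy
\begin{equation}\label{dem}
|\f^{(J)}-\f|\le C(\log J)/J,\qquad 0<\om_{\f^{(J)}}\le J^C\om .
\end{equation}

\begin{pro}\label{tame}
Let $\p$ be a smooth $\om$-psh function with $\sup\p=0$. Assume that either
\begin{enumerate}
\item[(a)] $\p$ is $\mu$-balanced of degree $k$, with $\mu$ as in Theorem A, or
\item[(b)] $\MA(\p)\le k^CdV$.
\end{enumerate}
Then $\p$ is tame.
\end{pro}

Both cases are reduced to a domination property.

\begin{lem}\label{dom}
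Let $\p$ be continuous and $\om$-psh, with $\sup\p=0$. Suppose that for some constant $b$ and all $f\in H_k$,
$$
\int\log_+\big(|f|^2e^{-k\p}\big)dV\le k^{-b}\ \Longrightarrow\ |f|^2e^{-k\p}\le k^b\text{ on }X.
$$
Then $\p$ is tame.
\end{lem}

\begin{proof}
Given $x$, choose $f\in H_k$ with $\sup|f|\le1$ and $|f(x)|\ge k^{-C}$. By Skoda's theorem, $k\int(-a-\p)_+dV\le k^{-b}$ for some $a\le C\ell$. The assumption, applied to $e^{-ka/2}f$, gives $\p(x)\ge-C\ell$.

Now let $j=k-2p_0$ and $f\in H_j$, with $\|f\|_{k\p}=1$. Let $s,s'$ run over a basis of $H_{p_0}$, and $\xi$ over a basis of $H^0(T_X\otimes p_0L)$. The sections
$$
F=fss',\qquad F=p_0\,s\nabla_\xi f-jf\nabla_\xi s
$$
belong to $H_k$, since the connection terms cancel. They satisfy $|F|\le C|f|\,(k+|d\log|f|^2|)$. Moreover $\int|d\log|f|^2|\,dV\le Ck$, because $\log|f|^2$ is $j\om$-psh. By Cauchy-Schwarz,
$$
\int\big(|F|^2e^{-k\p}\big)^{1/4}dV\le Ck^{1/2}.
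$$
The assumption therefore applies to $k^{-C}F$, and we obtain $|f|^2+|\nabla f|^2\le k^Ce^{k\p}$.

Let $K$ be the sum of squares of an orthonormal basis of $(H_j,\|\cdot\|_{k\p})$. The last bound and \eqref{peak} give $\log K=k\p+O(\ell)$ and $|d\log K|\le k^C$. Thus $\p$ is tame.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
Let $f$ satisfy the integral condition of the lemma, with $b$ large, and set $\rho=\max(\frac1k\log|f|^2,\p)$.

(a) Integration by parts and \eqref{dem}, with $J=k^{n+2}$, give
$$
\int(\rho-\p)\,d\mu\le\int(\rho-\p)\,\MA(\f^{(J)})+2n\sup|\f-\f^{(J)}|\le C\ell k^{-n-2}.
$$
So the set $\{|f|^2e^{-k\p}>e\}$ has $\mu$-measure at most $1/2N$. Since $\p$ is balanced, $S=\sup|f|^2e^{-k\p}$ satisfies
$$
S\le N\int|f|^2e^{-k\p}d\mu\le Ne+S/2 .
$$
Hence $S\le 2eN$.

(b) Write $\MA(\p)\le Q\,dV$, $Q=k^C$. We claim that if $\rho'$ is a bounded $(1-\frac1k)\om$-psh function and $E=\{\rho'>\p\}$ has volume at most $(4Qk^n)^{-2}$, then $\rho'\le\p+C/k$.

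Indeed, by [K~1] we can solve $\MA(\chi)=c(1+4Qk^n\mathbf 1_E)dV$ with $c\in[\frac12,1]$ and $-C\le\chi\le0$, as the density is bounded in $L^2$. On $E'=\{\rho'+\chi/k>\p\}\subset E$ the comparison principle yields $2Q\,\mathrm{Vol}(E')\le Q\,\mathrm{Vol}(E')$. So $E'$ has volume zero and is therefore empty, which proves the claim.

By Skoda's theorem the claim applies to a constant $\rho'=-C\ell$, so $\p\ge-C\ell$. It also applies to $\rho'=(1-\frac1k)(\rho-\frac1k)+\frac1k\inf\p$, and gives $\rho\le\p+C\ell/k$.
\end{proof}

We also need polynomial bounds on complete intersections. Let $\lambda_1,\dots,\lambda_d$, $d\le n$, be smooth tame weights of degrees $l_1,\dots,l_d$, and let $t_a\in H_{l_a}$. Put $Y_0=X$ and $Y_a=\{t_1=\dots=t_a=0\}$. Volumes and integrals on $Y_a$ refer to $\om^{n-a}$. We call $(t_a)$ \emph{transverse} if for every $a$,
$$
|t_a|^2\le k^Ce^{\lambda_a}\text{ on }X,\qquad
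|\nabla t_1\wedge\dots\wedge\nabla t_a|^2\ge k^{-C}e^{\lambda_1+\dots+\lambda_a}\text{ on }Y_a.
$$

\begin{lem}\label{ext}
Let $(t_a)$ be transverse, $u$ smooth and tame, $m_0\le j\le Ck$, and $\phi=ju+\sum\lambda_a$. Every holomorphic section $f$ of $(j+\sum l_a)L$ on $Y_d$ has a holomorphic extension $F$ to $X$, depending linearly on $f$, with
$$
\sup_X|F|^2e^{-\phi}\le k^C\int_{Y_d}|f|^2e^{-\phi}.
$$
\end{lem}

\begin{proof}
We use the following case of the Ohsawa-Takegoshi-Manivel theorem [De]. Let $E,M$ be smooth hermitian line bundles on a compact K\"ahler manifold $Z$, and let $s\in H^0(Z,E)$ vanish transversally along $Y$. Assume that $|s|\le e^{-\alpha}$ and that the Chern forms satisfy $c_1(M)\ge(1+1/\alpha)c_1(E)\ge0$, for some $\alpha\ge1$. Then each $f\in H^0(Y,K_Z+M)$ extends to $Z$ with
$$
\int_Z\frac{|F|^2}{|s|^2\log^2|s|}\le C_n\int_Y\frac{|f|^2}{|ds|^2}.
$$

Take $Z=Y_{a-1}$ and $E=l_aL$ with the weight $\lambda_a$. By adjunction our bundle is $K_Z+M$, where $M=(j+l_a+\dots+l_d)L-K_X$. Give $M$ the weight
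$$
(j-p_0-1)u+(1+1/l_a)\lambda_a+\lambda_{a+1}+\dots+\lambda_d .
$$
The curvature condition holds with $\alpha=l_a$. By transversality, and since $u$ and $\lambda_a/l_a$ are $O(\ell)$, the metric of $K_Z+M$ is within a factor $k^C$ of $|\cdot|^2e^{-\phi}$.

Take $s=k^{-C}e^{-\alpha}t_a$. Then $|s|^2\log^2|s|\le\alpha^2e^{-2\alpha}$ on $Z$, and $|ds|^2\ge k^{-C}e^{-2\alpha}$ on $Y_a$. The exponentials cancel, so extending from $Y_a$ to $Y_{a-1}$ costs a factor $k^C$ in $L^2$. Do this for $a=d,\dots,1$, take the extension of least norm, and use \eqref{cauchy}.
\end{proof}

The \emph{Gaussian section} with kernel $K=\sum|f_i|^2$ is $t=\sum\zeta_if_i$, where the $\zeta_i$ are independent standard complex Gaussians. We may take the $f_i$ linearly independent. Where $K>0$, the ratio $|t|^2/K$ has the standard exponential law. For independent Gaussian sections with tame kernels $K_a$, the Poincar\'e-Lelong formula gives (see [SZ])
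\begin{equation}\label{PL}
\E[Y_d]=\Theta(K_1)\wedge\dots\wedge\Theta(K_d).
\end{equation}

\begin{lem}\label{rand}
Fix $b>0$. With probability at least $1-k^{-b}$, independent Gaussian sections with tame kernels $K_1,\dots,K_d$ are transverse for the weights $\log K_a$, with constants depending on $b$.
\end{lem}

\begin{proof}
Outside an event of exponentially small probability, all $|\zeta_i|\le k$. Then $t_a$ and its first two derivatives are bounded by $k^CK_a^{1/2}$.

Fix $a$, and let $J(x)$ be the $1$-jet of $(t_1,\dots,t_a)$ at $x$, with its $i$-th component divided by $K_i(x)^{1/2}$. It is a Gaussian vector with density at most $k^C$. The jets with value zero and differential of rank less than $a$ form an algebraic cone $\Sigma$ of codimension $a+(n-a+1)=n+1$.

Let $\e$ be a large negative power of $k$. If the normalized wedge product is smaller than $\e^a$ at some $x\in Y_a$, then $J(y)$ is within $k^C\e$ of $\Sigma$, and $|J(y)|\le k^C$, for all $y\in B(x,\e)$. For a given $y$ this has probability at most $k^C\e^{2n+2}$. By Fubini's theorem, such an $x$ exists with probability at most $k^C\e^2$.
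\end{proof}

\section{Stability under weak perturbations}

The next result converts the conclusion of Theorem B into a uniform bound.

\begin{thm}\label{stab}
Let $\f$ be $\om$-psh and H\"older continuous. Let $u$ be smooth with $0<\om_u\le k^C\om$, and let $\e\ge\ell/k$. Assume that for all smooth tame $\p,\p'$,
$$
\Big|\int(\p-\p')_+\big(\MA(u)-\MA(\f)\big)\Big|\le
C\e\Big[\int_{\{\p>\p'\}}(\om_u+\om_\f+\om_{\p'})^n+k^{-2n}\Big],
$$
where $C$ may depend on the tameness constants. Then $\osc(u-\f)\le C\ell^{2n+2}\e$.
\end{thm}

We first reduce to a linear problem. Let $\tilde\f=\f^{(k)}$, $v=\p-\p'$ and $S=\sum_i\om_\f^i\wedge\om_{\tilde\f}^{n-1-i}$. The measure $dd^cv_+\wedge S$ has total mass zero and is at least $-\mathbf 1_{\{v>0\}}\om_{\p'}\wedge S$. Integrating $\f-\tilde\f=O(\ell/k)$ against it, we see that $\dot\mu:=\MA(u)-\MA(\tilde\f)$ satisfies
\begin{equation}\label{weak}
\Big|\int v_+\,d\dot\mu\Big|\le C\e\Big[\int_{\{v>0\}}(\om_u+\om_\f+\om_{\tilde\f}+\om_{\p'})^n+a\Big],\qquad a:=k^{-2n}.
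\end{equation}

By Yau's theorem we can solve
$$
\MA(\phi_t)=\mu_t:=(1-t)\MA(\tilde\f)+t\MA(u),\qquad \int\phi_t\,dV=0,
$$
smoothly in $t\in[0,1]$. Each $\phi_t$ is tame by Proposition \ref{tame}. Set $T=\int_0^1\osc\dot\phi_t\,dt$. It suffices to prove $T\le C\ell^{2n+2}\e$, so we assume $T\ge\e$. Then $u-\phi_t$, $\tilde\f-\phi_t$ and $\f-\phi_t$ have oscillation at most $CT$.

Fix $t\in(0,1)$ and write
$$
\theta=\om_{\phi_t},\quad h=\dot\phi_t,\quad\tau=\min(t,1-t),\quad
E=\e^{\frac1{n+1}}(T/\tau)^{\frac n{n+1}}.
$$
With $\Delta v=n\,dd^cv\wedge\theta^{n-1}/\theta^n$ we have $(\Delta h)\mu_t=\dot\mu$, and $|\dot\mu|\le\mu_t/\tau$. Let $H(s)$ be the mean over $[0,s]$ of the decreasing rearrangement of $h$ with respect to $\mu_t$. Equivalently,
$$
sH(s)=\sup\Big\{\int gh\,d\mu_t\ :\ g\text{ smooth},\ 0\le g\le1,\ \int g\,d\mu_t=s\Big\}.
$$
We bound $\osc h$ through three lemmas.

\begin{lem}\label{s1}
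If $v$ is smooth and $\theta$-psh, $(\theta+dd^cv)^n\le2\theta^n$ and $\min v\le0$, then
$$
\Big|\int v_+\,d\dot\mu\Big|\le CE\,[\mu_t(v>0)+a].
$$
\end{lem}

\begin{proof}
We may assume $\max v>0$. Then $\phi_t+v$ is tame by Proposition \ref{tame}. Let $\rho$ be $u+\f+\tilde\f-3\phi_t$ minus its supremum, so that $-C_1T\le\rho\le0$. For $0<\kappa\le1$, the comparison principle on $\{v+\kappa\rho>0\}$ gives
$$
\kappa^n\int_{\{v>C_1\kappa T\}}(4\theta+dd^c\rho)^n
\le\int_{\{v+\kappa\rho>0\}}\big(5\theta+dd^c(v+\kappa\rho)\big)^n
\le5^n\int_{\{v>0\}}\theta^n .
$$
Note that $4\theta+dd^c\rho=\om_u+\om_\f+\om_{\tilde\f}+\theta$.

Either $(v-C_1\kappa T)_+$ vanishes, or $\p=\phi_t+v-C_1\kappa T$ is tame and \eqref{weak} applies with $\p'=\phi_t$. This truncation changes $v_+$ by at most $C_1\kappa T\,\mathbf 1_{\{v>0\}}$. Hence
$$
\Big|\int v_+\,d\dot\mu\Big|\le C\big(\kappa T/\tau+\e\kappa^{-n}\big)[\mu_t(v>0)+a].
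$$
Choose $\kappa^{n+1}=\tau\e/T$.
\end{proof}

The test functions in the next lemma solve a penalized obstacle problem. This is a nonlinear version of partial balayage, which was used in [OSS] to prove a dimension-free weak type inequality.

\begin{lem}\label{s2}
For $a\le s\le1/3$ and $0<\eta\le1/4$,
$$
H(s)-H(2s)\le CE/\eta+4\eta\osc h.
$$
\end{lem}

\begin{proof}
Let $g$ be a competitor for $H(s)$ and let $\delta>0$. Choose a smooth $\chi:\mathbb R\to(-1,1)$ with $\chi'>0$, $\chi(-\delta)=0$ and $\chi(0)=3/4$. Consider
$$
(\theta+dd^cv)^n=(1+q)\theta^n,\qquad q=\eta\big(\tfrac12\chi(v)-g\big),\qquad\theta+dd^cv>0.
$$
At a minimum point of a solution we have $q\ge0$, so $v\ge-\delta$ and $\chi(v)\ge0$ on $X$. Integrating the equation gives $\int\chi(v)\,d\mu_t=2s$. Hence $\min v\le0$ and $\mu_t(v>0)\le3s$.

A smooth solution exists by the continuity method along $(1-\lambda)s+\lambda g$. There is a constant solution at $\lambda=0$, openness follows from $\chi'>0$, and closedness from the bounds on $\min v$ and the a priori estimates of [Y].

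The arithmetic-geometric mean inequality gives $\Delta v\ge\log(1+q)\ge q-q^2$. Since $\Delta v-q$ has mean zero, $|q|\le\eta$ and $\int|q|\,d\mu_t\le2\eta s$, we get
$$
\int|\Delta v-q|\,d\mu_t\le2\int q^2d\mu_t\le4\eta^2s .
$$
Now $\int h\,\Delta v\,d\mu_t=\int v\,d\dot\mu$ and $|v-v_+|\le\delta$. Lemma \ref{s1} yields
$$
\eta\Big(\int gh\,d\mu_t-sH(2s)\Big)\le-\int hq\,d\mu_t\le CEs+2\delta+4\eta^2s\osc h .
$$
The constant does not depend on $\delta$ or $g$. Let $\delta\to0$ and take the supremum over $g$.
\end{proof}

The smallest scale is handled with an auxiliary Monge-Amp\`ere equation, in the manner of [GPT].

\begin{lem}\label{s3}
If $s\le2a$, then $\sup h\le H(s)+C\ell\lambda$, where $\lambda=k^{-1}\tau^{-1+1/2n}$.
\end{lem}

\begin{proof}
The compact set $F=\{h\ge H(s)+1/k\}$ has measure at most $2a$. Choose a smooth $g$ with $\mathbf 1_F\le g\le1$ and $\int g\,d\mu_t\le3a$. The function $w=(\MA(u)+\MA(\tilde\f))/\mu_t$ satisfies $|\Delta h|\le w\le1/\tau$ and $\int w\,d\mu_t=2$. So
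$$
\int gw^nd\mu_t\le\min(3a\tau^{-n},2\tau^{1-n})\le3\lambda^n .
$$
We can thus solve $\MA(\rho)=[c+g(1+w/8\lambda)^n]\mu_t$ with $c\in[\frac12,1]$. As $(w/\lambda)^n\le k^nw$, the right hand side is at most $k^CdV$. Proposition \ref{tame} gives $\osc(\rho-\phi_t)\le C\ell$.

On $F$ we have $\Delta(\rho-\phi_t)\ge w/8\lambda$. Therefore $h+9\lambda(\rho-\phi_t)$ has positive Laplacian on $F$, and attains its maximum outside $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $h_0$ be the mean of the rearrangement of $h$ over $[\frac13,\frac23]$. Then $H(\frac13)-h_0=2[H(\frac13)-H(\frac23)]$. Sum Lemma \ref{s2} over the $O(\ell)$ values $s=2^{-i}/3\ge a$, and apply Lemma \ref{s3} to the smallest. This bounds $\sup h-h_0$. The same argument for $-h$ bounds $h_0-\inf h$, so
$$
\osc h\le C\ell\,(E/\eta+\eta\osc h+\lambda).
$$
Taking for $\eta$ a small multiple of $1/\ell$, we get $\osc h\le C\ell^2E+C\ell\lambda$. Both terms are integrable in $t$, whence
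$$
T\le C\ell^2\e^{\frac1{n+1}}T^{\frac n{n+1}}+C\ell/k .
$$
It follows that $T\le C\ell^{2n+2}\e$.
\end{proof}

\section{Rank estimates}

In this section and the next, $u,\p,\p'$ and $\nu$ are as in Theorem B, and the three functions are smooth. We set
$$
v=\p-\p',\qquad\sigma=\int_{\{v>0\}}(\om_u+\om_{\p'})^n+k^{-C_0}.
$$
Given an integer $m\in[m_0,k]$ and a large integer $A$, independent of $k$ and $m$, we consider
$$
U_1=\{mv\ge A\ell/2\}\subset U_2=\{mv>A\ell/4\}.
$$
The constant $A$ will be chosen last. Until then, the constants $C$ do not depend on it.

We bound the number of linear conditions that make a section very small on $U_1$.

\begin{pro}\label{rank}
Let $Y$ be $X$ or a smooth hypersurface, $d=\dim Y$, $m\le j\le Ck$ and $\delta=k^{-b}$, $b>0$. If $A$ is large enough in terms of $b$, there is a subspace $W\subset H_j$ with
$$
\operatorname{codim}W\le C\int_{Y\cap U_2}(j\om_u+m\om_{\p'}+\om)^d,
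$$
such that $|f|e^{-ju/2}\le\delta\|f\|_{ju}$ on $Y\cap U_1$ for all $f\in W$. Here $C$ depends only on $(X,\om)$, and the choice of $A$ does not depend on $Y$.
\end{pro}

\begin{proof}
The case $d=0$ is clear. Let $e_x\in H_j$ represent the weighted evaluation at $x$, which is defined up to a phase. Choose $r\ge0$ and $x_1,\dots,x_r\in Y\cap U_1$ maximizing $\delta^{-r}\|e_{x_1}\wedge\dots\wedge e_{x_r}\|$.

Adding a point does not increase this quantity. So every $e_x$, $x\in Y\cap U_1$, is within $\delta$ of the span of the $e_{x_i}$, and we can take for $W$ the sections vanishing at all $x_i$. Removing a point does not increase it either. So there are $f_i\in H_j$ with $\|f_i\|_{ju}\le1/\delta$, such that $F_i=|f_i|^2e^{-ju}$ equals $1$ at $x_i$ and $0$ at the other points. It remains to bound $r$.

Let $P=k^C\delta^{-2}$ with $C$ large, and $\varrho=P^{-3}$. Let $\mathbb B_i=\{|z|<\varrho\}$, in coordinates centered at $x_i$ taken from a fixed finite atlas. By \eqref{cauchy},
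$$
F_i\le P\text{ on }X,\qquad F_i\ge1/P\text{ and }F_{i'}\le P\varrho^2\text{ on }\mathbb B_i\quad(i'\ne i).
$$
For a small $c_0=c_0(X,\om)\le1/2$, a cut-off of $c_0\log|z|^2$ is a nonpositive $\om$-psh function. Let $G_i$ be its maximum with $c_0\log(\varrho^2/4)$, so that $G_i\ge\log(\varrho/2)$. Set
$$
w_i=\log(F_i/P)+G_i+mv-A\ell/4,\qquad w=\max(0,w_1,\dots,w_r).
$$
Then $w$ is a bounded $\Xi$-psh function, where $\Xi=j\om_u+m\om_{\p'}+\om$, and $\{w>0\}\subset U_2$.

On $\mathbb B_i$ we have $w_i>w_{i'}$, because $\varrho/2P>P\varrho^2$. There we also have $mv\ge A\ell/2-C\ell$, so $w_i>0$ if $A$ is large. Thus the balls are disjoint, and $w=w_i$ on $\mathbb B_i$. Lelong's inequality gives $\int_{Y\cap\mathbb B_i}(dd^cG_i)^d\ge c_0^d$. By the comparison principle on $Y$,
$$
c_0^d\,r\le\int_{Y\cap\{w>0\}}(\Xi+dd^cw)^d\le\int_{Y\cap U_2}\Xi^d. \qedhere
$$
\end{proof}

To compare such integrals with $\sigma$, call a smooth semipositive form \emph{admissible} if it equals $c\,\om_u+c'\om_{\p'}+dd^c\rho$, where $0\le c,c'\le C$ and
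$$
\rho\ge-C\ell/m\text{ on }X,\qquad\rho\le C\ell/m\text{ on }\{v\le0\}.
$$
The forms $\om_u$, $\om_{\p'}$ and $\om/m=(\om_{\p'}-dd^c\p')/m$ are admissible. By \eqref{berg}, so is $\Theta(K_{l,u})/l$ for $m\le l\le Ck$.

\begin{lem}\label{mass}
If $\Xi_1,\dots,\Xi_n$ are admissible and $A$ is large, then $\int_{U_2}\Xi_1\wedge\dots\wedge\Xi_n\le C\sigma$.
\end{lem}

\begin{proof}
The sum $\Xi=\sum\Xi_i=c\,\om_u+c'\om_{\p'}+dd^c\rho$ is admissible. Put $w=\rho+v-A\ell/8m$. For large $A$ we have $U_2\subset\{w>0\}\subset\{v>0\}$. Since $\Xi+\om_\p=c\,\om_u+(c'+1)\om_{\p'}+dd^cw$, the comparison principle gives
$$
\int_{U_2}\Xi^n\le\int_{\{w>0\}}(\Xi+\om_\p)^n\le\int_{\{v>0\}}\big(c\,\om_u+(c'+1)\om_{\p'}\big)^n. \qedhere
$$
\end{proof}

\section{Trace estimates}

We now prove Theorem B. The function $v_+$ will be split into $O(\ell)$ algebraic pieces, each of which is covered by the following statement.

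\begin{pro}\label{piece}
Let $K_0$, $K_1=K_0+R_1$ and $K_2=K_0+R_2$ be tame kernels of the same degree, where $R_1,R_2$ are sums of squares of sections. Set $g=\log(K_1/K_2)$. Assume that
\begin{enumerate}
\item[(i)] $|g|\le C\ell$;
\item[(ii)] $R_1+R_2\le k^{C-A/2}K_0$ outside $U_1$;
\item[(iii)] $\Theta(K_0)/m$ and $\Theta(K_2)/m$ are admissible.
\end{enumerate}
If $A$ is large enough, then
$$
\Big|\int gB_{u,\nu}\,d\nu-\frac{k^n}{n!}\int g\,\om_u^n\Big|\le C\ell^2mk^{n-1}\sigma.
$$
\end{pro}

\begin{proof}[Proof of Theorem B]
It is enough to treat smooth functions. Indeed, one can approximate $u,\p,\p'$ uniformly by smooth $\om$-psh functions and lower $\p$ by a small constant. The sets $U$ then stay in a compact subset of the original one, and the inequality passes to the limit.

For $a\ge0$ set
$$
K_m^a=K_{m,\p'}+k^{-a}K_{m,\p},\qquad v_m^a=\frac1m\log\frac{K_m^a}{K_{m,\p'}}.
$$
The kernels $K_m^a$ are tame uniformly in $a$. By \eqref{berg}, again uniformly in $a$,
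\begin{equation}\label{LP}
v_m^a=(v-a\ell/m)_++O(\ell/m),\qquad 0\le v_m^a\le k^{C-a}e^{mv}.
\end{equation}
The same estimates show that Proposition \ref{piece} applies to the following functions:
\begin{itemize}
\item $g=m(v_m^a-v_m^{a+1})$ for $a\ge A$, with $K_0=K_{m,\p'}$, $K_1=K_m^a$, $K_2=K_m^{a+1}$;
\item $g=2m(v_{2m}^{2A}-v_m^A)$, with
$$
K_0=K_{2m,\p'}K_{m,\p'}^2,\quad K_1=K_{2m}^{2A}K_{m,\p'}^2,\quad K_2=K_{2m,\p'}(K_m^A)^2.
$$
\end{itemize}

Fix $A$ large. One passes from $v_m^A$ to $v_{2m}^A$ in $A+1$ such steps. Let $m_1=2^im_0\in(k/2,k]$. Summing over the dyadic scales gives
$$
\Big|\int(v_{m_1}^A-v_{m_0}^A)\Big(N\beta-\frac{k^nV}{n!}\MA(u)\Big)\Big|\le C\ell^3k^{n-1}\sigma .
$$
By \eqref{LP}, $v_{m_0}^A\le k^{-C_0-1}$ and $|v_{m_1}^A-v_+|\le C\ell k^{-1}\mathbf 1_U+k^{-C_0-1}$. Finally $k^nV/n!=N(1+O(1/k))$ and $\int v_+\MA(u)\le C\ell\sigma$. The theorem follows.
\end{proof}

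The proposition rests on some linear algebra. The use of perturbations of small rank is familiar in one variable, where it relates Bergman measures to zeros of orthogonal polynomials (see [S]).

Let $r\ge0$, and let $\delta$ be a negative power of $k$, small compared with all the factors $k^{-C}$ below. We consider hermitian spaces of dimension at most $k^C$. A linear map is \emph{controlled} if its norm is at most $k^C$. For an automorphism we require this of the inverse too. We write $M\sim M'$ if $M-M'$ has norm at most $k^C\delta$ on some subspace of codimension at most $Cr$. For numbers, $x\approx y$ means $|x-y|\le Cr\ell+k^C\delta$.

\begin{lem}\label{lin}
{\rm(a)} If $M\sim M'$ are controlled automorphisms, then $\log|\det M|\approx\log|\det M'|$.

{\rm(b)} Let $0\to\cH'\xrightarrow{\iota}\cH\xrightarrow{\pi}\cH''\to0$ be exact, where the nonzero singular values of $\iota$ and $\pi$ lie in $[k^{-C},k^C]$. Let $M',M,M''$ be controlled automorphisms with $M\iota\sim\iota M'$ and $\pi M\sim M''\pi$. Then
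$$
\log|\det M|\approx\log|\det M'|+\log|\det M''|.
$$

{\rm(c)} Let $\cH$ be a space of $L^2$ sections over a measure space, and $G$ a function with $k^{-C}\le|G|\le k^C$. Let $W\subset\cH$ have codimension at most $r$, and let $M:W\to\cH$ satisfy $\|Mf-Gf\|\le k^C\delta\|f\|$. Then $M$ extends to a controlled automorphism, and
$$
\log|\det M|^2\approx\operatorname{tr}(\cH):=\sum_i\int|e_i|^2\log|G|^2,
$$
where $(e_i)$ is any orthonormal basis of $\cH$.
\end{lem}

\begin{proof}
(a) Apply Hadamard's inequality to $M^{-1}M'$ and to $(M')^{-1}M$, in an orthonormal basis adapted to the subspace on which $M$ and $M'$ are close.

(b) Let $S$ be a controlled right inverse of $\pi$. Define
$$
\tilde M(\iota f'+Sf'')=\iota M'f'+(1-S\pi)MSf''+SM''f''.
$$
This is a controlled, block triangular automorphism with determinant $\det M'\det M''$. Moreover $\tilde M\sim M$, so (a) applies.

(c) There are orthonormal bases $(e_i)$ of $W$ and $(e_i')$ of $MW$ with $Me_i=\lambda_ie_i'$ and $k^{-C}\le\lambda_i\le k^C$. Extend $M$ by an isometry $W^\perp\to(MW)^\perp$. Jensen's inequality gives
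\begin{align*}
\int|e_i|^2\log|G|^2&\le\log\|Ge_i\|^2\le\log\lambda_i^2+k^C\delta,\\
\int|e'_i|^2\log|G|^2&\ge-\log\|G^{-1}e'_i\|^2\ge\log\lambda_i^2-k^C\delta.
\end{align*}
Complete each family to an orthonormal basis of $\cH$ and sum. Each added vector contributes $O(\ell)$.
\end{proof}

Keep the assumptions of Proposition \ref{piece}. For $m\le j\le Ck$ put
$$
B_j=K_{j,u}e^{-ju},\qquad e(j)=\int gB_j\,dV-\frac{j^n}{n!}\int g\,\om_u^n,
$$
and write $\Delta_le(j)=e(j+l)-e(j)$.

\begin{lem}\label{diff}
If $A$ is large, $J\le Ck$ and $j,l_1,\dots,l_n\in[m,J]$, then
\begin{align}
|\Delta_{l_1}\cdots\Delta_{l_n}e(j)|&\le C\ell mJ^{n-1}\sigma,\label{d1}\\
\Big|\int gB_{u,\nu}\,d\nu-\int gB_k\,dV\Big|&\le C\ell mk^{n-1}\sigma.\label{d2}
\end{align}
\end{lem}

\begin{proof}
We shall choose, in this order, large constants $b$ and $b'$, then the power $\delta$ of $k$, then $A$.

\emph{Step 1: random sections.} Take independent Gaussian sections $s_0,r_1,r_2,t_1,\dots,t_n$ with kernels $K_0,R_1,R_2,K_{l_1,u},\dots,K_{l_n,u}$. Put
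$$
s_1=s_0+r_1,\quad s_2=s_0+r_2,\quad G=s_1/s_2,\quad\gamma=\log|G|^2.
$$
At every point, $\E\gamma=g$ and $\E\gamma^2\le C\ell^2$. Let $\cG$ be the set where $|s_i|^2\ge k^{-b'}K_i$ for $i=1,2$. Consider the event $\mathcal E$ on which:
\begin{itemize}
\item all Gaussian coefficients are at most $k$ in modulus;
\item $(s_2)$ is transverse for the weight $\log K_2$, and $(t_a)$ for the weights $l_au$;
\item the sets $Y_a\setminus\cG$ and $Y_{a-1}\cap\{|t_a|^2<k^{-b'}K_{l_a,u}\}$ all have volume at most $k^{-b'/2}$, and $\nu(X\setminus\cG)\le k^{-b'/2}$.
\end{itemize}
By independence, the sets in the last condition have expected volume at most $Ck^{n-b'}$. Lemma \ref{rand} and Markov's inequality show that $\mathcal E$ fails with probability at most $Ck^{-b}$, for $b'$ large. The transversality constants do not depend on $b'$.

In Steps 2 and 3 we work on $\mathcal E$. There $k^{-C}\le|G|\le k^C$ on $\cG$, and the finite set $Y_n$ lies in $\cG$.

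For $m+l_1+\dots+l_a\le i\le(n+1)J$, give $\cH_{a,i}=H^0(Y_a,iL)$ the squared norm $\int_{Y_a\cap\cG}|f|^2e^{-iu}$. By Lemma \ref{ext}, a set of volume $2k^{-b'/2}$ carries at most half of $\int_{Y_a}|f|^2e^{-iu}$ when $b'$ is large. So our norm is within a factor $k^C$ of the weighted supremum norm on $Y_a$. For the same reason, multiplication by $t_a$ is bounded below by $k^{-C}$. Using Lemma \ref{ext} again, we see that for $i$ in the above range
\begin{equation}\label{seq}
0\to\cH_{a-1,i-l_a}\xrightarrow{\ t_a\ }\cH_{a-1,i}\to\cH_{a,i}\to0
\end{equation}
is an exact sequence as in Lemma \ref{lin}(b).

\emph{Step 2: multiplication by $G$.} Let $Z=\{s_2=0\}$. Proposition \ref{rank} gives $W\subset H_i$ of codimension at most
$$
r:=C\int_{Z\cap U_2}(J\om_u+m\om_{\p'}+\om)^{n-1}.
$$
By \eqref{PL}, (iii) and Lemma \ref{mass},
\begin{equation}\label{Er}
\E r\le CmJ^{n-1}\sigma.
\end{equation}
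For $f\in W$, the section $F=(s_1-s_2)f$ satisfies
$$
|F|^2\le k^C\delta^2\|f\|_{iu}^2\,K_2e^{iu}\quad\text{on }Z.
$$
On $Z\cap U_1$ this holds because $f$ is small. Elsewhere it follows from $|s_1-s_2|^2\le k^C(R_1+R_2)$ and (ii), for $A$ large.

Lemma \ref{ext} extends $F|_Z$ to a section $\tilde F$ obeying a bound of the same form on $X$. Then $Mf=f+(F-\tilde F)/s_2$ is holomorphic, and $Gf-Mf=\tilde F/s_2$. Thus
\begin{equation}\label{mult}
|Gf-Mf|e^{-iu/2}\le k^C\delta\|f\|_{iu}\quad\text{on }\cG.
\end{equation}
By extending, applying $M$ and restricting, we get a map on a subspace of codimension at most $r$ of each $\cH_{a,i}$. It satisfies \eqref{mult} on $Y_a\cap\cG$, with the norm of $\cH_{a,i}$ on the right. We extend it to an automorphism by Lemma \ref{lin}(c).

\emph{Step 3: additivity.} The arrows of \eqref{seq} commute with multiplication by $G$. By \eqref{mult} they intertwine our automorphisms up to $\sim$. Parts (b) and (c) of Lemma \ref{lin} give
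$$
\operatorname{tr}(\cH_{a-1,i})-\operatorname{tr}(\cH_{a-1,i-l_a})\approx\operatorname{tr}(\cH_{a,i}).
$$
The trace on $\cH_{n,i}$ is $\sum_{Y_n}\gamma$. Iterating, we obtain
\begin{equation}\label{add}
\Delta_{l_1}\cdots\Delta_{l_n}\operatorname{tr}(\cH_{0,j})\approx\sum_{x\in Y_n}\gamma(x).
\end{equation}

\emph{Step 4: averaging.} Here $C_1$ denotes constants independent of $b,b',\delta$. We have $B_i\le k^{C_1}$. Removing $X\setminus\cG$ from the domain of integration therefore multiplies $B_i$ by $1+O(k^{C_1-b'/2})$. Hence
$$
\E\Big[\mathbf 1_{\mathcal E}\Big|\operatorname{tr}(\cH_{0,i})-\int\gamma B_i\,dV\Big|\Big]\le k^{C_1-b'/4}.
$$
The variables $\int\gamma B_i\,dV$ and $\sum_{Y_n}\gamma$ have second moments at most $k^{C_1}$, as $\gamma$ is independent of $Y_n$. So the complement of $\mathcal E$ contributes at most $Ck^{C_1-b/2}$ to their expectations.

Choose $b,b',\delta$ so that these errors and the terms $k^C\delta$ are at most $k^{-C_0}$. Write $\Theta_a=\Theta(K_{l_a,u})$. Then \eqref{add}, \eqref{Er} and \eqref{PL} give
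$$
\Delta_{l_1}\cdots\Delta_{l_n}\int gB_j\,dV=\int g\,\Theta_1\wedge\dots\wedge\Theta_n+O(\ell mJ^{n-1}\sigma).
$$

We now replace the $\Theta_a$ by $l_a\om_u$, one at a time. By \eqref{berg} and integration by parts, each replacement costs at most $C\ell\int|dd^cg\wedge S|$, where $S$ is the product of the other $n-1$ factors. Write $g=g_1-g_2$, with $g_i=\log(K_i/K_0)$. Convexity of $\log(e^x+e^y)$ gives $dd^cg_i\ge-(R_i/K_i)\Theta(K_0)$. Since $dd^cg_i\wedge S$ has total mass zero,
$$
\int|dd^cg_i\wedge S|\le2\int\frac{R_i}{K_i}\,\Theta(K_0)\wedge S\le CmJ^{n-1}\sigma,
$$
by (ii), (iii) and Lemma \ref{mass}. As $\Delta_{l_1}\cdots\Delta_{l_n}(j^n/n!)=l_1\cdots l_n$, this proves \eqref{d1}.

\emph{Step 5: change of measure.} Take $J=k$. The bound $B_{u,\nu}\le k^{C_0}$ shows that the $L^2$ norms on $H_k$ defined by $\mathbf 1_\cG e^{-ku}\nu$ and $\mathbf 1_\cG e^{-ku}dV$ are within a factor $k^C$ of each other. By \eqref{mult}, Lemma \ref{lin}(c) applies to both norms, with the same map $M$ on $W$. By Lemma \ref{lin}(a), the two traces agree up to $\approx$. Averaging as in Step 4 gives \eqref{d2}.
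\end{proof}

It remains to recover $e$ from its differences of order $n$. We use a discrete form of Marchaud's classical inequality.

\begin{proof}[Proof of Proposition \ref{piece}]
For $0\le q\le n$ and integers $2m\le J\le Ck$, set
$$
D_q(J)=\max\big\{|\Delta_{l_1}\cdots\Delta_{l_q}e(j)|\ :\ j,l_1,\dots,l_q\in[m,J]\big\}.
$$
Put $R=\ell m\sigma$. By \eqref{d1}, $D_n(J)\le CRJ^{n-1}$.

Let $m\le j\le Cm$. Proposition \ref{rank} with $Y=X$, and Lemma \ref{mass}, give
$$
\int_{U_1}B_j\,dV\le\operatorname{codim}W+\delta^2\dim H_j\le Cm^n\sigma.
$$
Since $|g|\le C\ell$ on $X$ and $|g|\le k^{C-A/2}$ outside $U_1$, we get $|e(j)|\le CRm^{n-1}$. Hence $D_q(2m)\le CRm^{n-1}$ for all $q$.

Next, we claim that for $q<n$,
$$
D_q(2J)\le2^q\big[D_q(J)+D_{q+1}((n+1)J)\big].
$$
Split each step larger than $J$ into two steps in $[m,J]$. A difference occurring in $D_q(2J)$ becomes a sum of at most $2^q$ differences with steps in $[m,J]$, based at points $j'\le(n+1)J$. If $j'>J$, we move the base point to $m$. This costs one difference of order $q+1$, with extra step $j'-m\ge m$. The claim follows.

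Divide by $(2J)^{n-1}$ and iterate over the $O(\ell)$ dyadic scales. For $q=n-1$ this gives $D_{n-1}(J)\le C\ell RJ^{n-1}$. For $q<n-1$ the factor $2^{q-n+1}$ is at most $1/2$, so descending induction gives the same bound with no further logarithm. Only degrees up to a constant multiple of $k$ are used. In particular $|e(k)|\le D_0(2k)\le C\ell^2mk^{n-1}\sigma$, and \eqref{d2} completes the proof.
\end{proof}

\section{Balanced potentials}

We can now put the pieces together.

\begin{proof}[Proof of Theorem A]
By Proposition \ref{tame}, $u=\f_k-\sup\f_k$ is tame. It is a Fubini-Study potential of the very ample bundle $kL$, so \eqref{cauchy} gives $|du|\le k^C$ and $0<\om_u\le k^C\om$.

Apply Theorem B with $\nu=\mu$. Since $B_{u,\mu}\equiv N$, we have $\beta=\mu=\MA(\f)$. The assumption of Theorem \ref{stab} thus holds with $\e=\ell^3/k$, and $\osc(\f_k-\f)\le C\ell^{2n+5}/k$. This is the first estimate, because $\f_k-\f$ has $\mu$-mean zero.

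For two points at distance $d$ we now have
$$
|\f_k(x)-\f_k(y)|\le\min\big(k^{C}d,\ Md^\alpha+Ck^{-1/2}\big).
$$
Use the first bound when $d\le k^{-2C}$ and the second otherwise. This gives the H\"older estimate.
\end{proof}

Fix $\lambda>0$ and a probability measure $\mu=f\,dV$, with $f\in L^p$, $p>1$. Let $\f$ be the bounded solution of $\MA(\f)=e^{\lambda\f}\mu$. This includes the singular K\"ahler-Einstein metrics of klt pairs $(X,D)$ with $X$ smooth and $K_X+D$ ample. For $k>\lambda$ large, consider the map
$$
u\longmapsto\frac1k\log\Big(\frac1N\sum|s_i|^2\Big),\qquad(s_i)\text{ orthonormal in }L^2(e^{-(k-\lambda)u}\mu).
$$
It contracts the uniform norm by the factor $1-\lambda/k$. Its fixed point $u_k$ is the analogue of the canonically balanced potential of [Do], [BBGZ].

\begin{cor}
We have $\sup_X|u_k-\f|\le C(\log k)^{2n+5}/k$.
\end{cor}

\begin{proof}
The fixed point equation says that $e^{\lambda u_k}\mu$ is a probability measure for which $u_k$ is balanced. By Jensen's inequality $\int u_k\,d\mu\le0$, so $\sup u_k\le C$. The densities $e^{\lambda u_k}f$ are thus bounded in $L^p$. By [K~2], [D+], the normalized solutions of $\MA(\p_k)=e^{\lambda u_k}\mu$ are uniformly H\"older continuous.

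After adding a constant to $\p_k$, Theorem A gives $|u_k-\p_k|\le\e:=C\ell^{2n+5}/k$. Then $\p_k-\e$ is a subsolution and $\p_k+\e$ a supersolution of the equation for $\f$. The comparison principle yields $|\p_k-\f|\le\e$.
\end{proof}

We end by showing that the rate cannot be improved beyond the power of the logarithm, whichever algebraic potentials are used.

\begin{exa}
Take $X=\mathbb P^1$, $L=\mathcal O(1)$ and $k_i=2^{2^i}$. Let $\theta_0=1$ and $\theta_i=1/(2k_i)$ for $i\ge1$. Let $\mu$ spread the mass $\theta_i-\theta_{i+1}$ uniformly over the annulus $\{1/(2k_i)\le|z|^2\le1/k_i\}$, for each $i\ge0$. This is a probability measure with bounded density.

Fix $k=k_i$, $i\ge2$, and put $t=\log|z|^2$. The gap $\{1/k_i\le|z|^2\le1/(2k_{i-1})\}$ corresponds to an interval $[t_0-a,t_0+a]$, with $2a=\frac12\log k-\log2$. On this gap, $\f+\log(1+|z|^2)$ equals $t/(2k)$ up to a constant.

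Let $u=\frac1k\log\sum|f_j|^2$, with arbitrary $f_j\in H_k$. On the gap, the circular mean of $e^{k(u-\f)}$ has the form
$$
F(t)=\sum_{d=0}^kc_d\,e^{(d-1/2)t},\qquad c_d\ge0.
$$
Every exponent has modulus at least $1/2$, so $F(t_0+a)+F(t_0-a)\ge2\cosh(a/2)F(t_0)$. Consequently
$$
\osc(u-\f)\ge\frac{\log\cosh(a/2)}k\ge\frac{\log k-8}{8k}.
$$
Taking products with $\mathbb P^{n-1}$ gives the same lower bound in every dimension.
\end{exa}

\end{document}
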